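\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\le{\leqslant} \def\ge{\geqslant}
\def\eps{\varepsilon}
\def\E{\mathbb E} \def\N{\mathbb N} \def\R{\mathbb R} \def\Z{\mathbb Z}
\def\PS{\mathrm{PS}}
\def\bx{\mathbf x} \def\bff{\mathbf f} \def\bg{\mathbf g}
\def\cC{\mathcal C} \def\cD{\mathcal D} \def\cF{\mathcal F}
\def\cH{\mathcal H} \def\cI{\mathcal I} \def\cN{\mathcal N}
\def\sm{\mathrm{sm}} \def\rat{\mathrm{rat}}

\begin{document}
\title{Rado's theorem over Piatetski-Shapiro numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

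\begin{abstract}
We show that Rado's columns condition characterises the systems of $m$ linear equations that are partition regular over the Piatetski-Shapiro numbers $\lfloor n^c\rfloor$, whenever $1<c\le 1+(72m)^{-5}$. This range does not depend on the number of variables, the coefficients, or the number of colours. We deduce it from a transference principle for systems of arbitrary complexity, which also gives supersaturation in dense subsets. The proof avoids the linear forms condition, which would force $c-1$ to be exponentially small in $m$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monochromatic solutions to linear systems}

Let $A$ be an $m\times s$ integer matrix of rank $m\ge1$. We call a solution of $A\bx=0$ \emph{non-trivial} if no two of its coordinates agree, and we assume throughout that there is a non-trivial rational solution. The system is \emph{partition regular over} a set $S\subseteq\N$ if every finite colouring of $S$ admits a non-trivial monochromatic solution.

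The matrix satisfies the \emph{columns condition} if its columns can be divided into an ordered list of non-empty blocks such that the first block sums to zero, and the sum of each later block lies in the rational span of the preceding columns.

\begin{thm}[Rado, 1933]
The system $A\bx=0$ is partition regular over $\N$ if and only if $A$ satisfies the columns condition.
\end{thm}

Rado \cite{Rad} allowed repeated coordinates; the form above follows from the counting version due to Frankl, Graham and R\"odl \cite{FGR}. It contains the theorems of Schur, van der Waerden, Brauer and Folkman. Our subject is whether it survives in the polynomially sparse sets
\[
\PS_c=\{\lfloor n^c\rfloor:n\in\N\}\qquad(c>1).
\]
For one equation, the following was obtained in \cite{CCH}.

\begin{thm}[Chapman--Chow--Holdridge, 2024]\label{thm:CCH}
Let $m=1$, and suppose that all entries of $A$ are non-zero and that $A$ satisfies the columns condition. Then $A\bx=0$ is partition regular over $\PS_c$ if $s=3$ and $1<c<12/11$, if $s=4$ and $1<c<7/6$, or if $s\ge5$ and $1<c<2$.
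\end{thm}

That work was prompted by a problem of Frantzikinakis, who asked whether Schur's theorem holds over $\PS_c$ for all $c\le2$. There is a natural guess for systems. Brauer's configuration
\begin{equation}\label{eq:Brauer}
y,\quad x,\quad x+y,\quad\ldots,\quad x+my
\end{equation}
is cut out by $m$ equations, and a random subset of $[N]$ acquires the corresponding Ramsey property at density $N^{-1/(m+1)}$, see \cite{CG,FRS,RR}. This is the density of $\PS_c$ when $c=1+1/m$.

\begin{prob}\label{prob}
Does Rado's theorem hold over $\PS_c$ for every system of $m$ equations when $1<c<1+1/m$?
\end{prob}

The proof of Theorem \ref{thm:CCH} is Fourier-analytic, and Fourier coefficients do not control \eqref{eq:Brauer} once $m\ge2$. Translation-invariant systems can be solved inside the short arithmetic progressions contained in $\PS_c$, as Saito and Yoshida \cite{SY} showed. That route is closed for \eqref{eq:Brauer}. Since $y$ is a difference of two Piatetski-Shapiro numbers, we have $y\gg x^{1-1/c}$. Hence, for any $\eps>0$, a finite colouring by the value of $\log\log n$ destroys all large configurations with $y\le x^{1-\eps}$.

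We prove Rado's theorem for all systems, in a range of $c$ that is polynomially related to the one in Problem \ref{prob}. Write $\PS_c(N)=\PS_c\cap[N]$.

\begin{thm}\label{thm:Rado}
Let
\begin{equation}\label{eq:range}
1<c\le1+(72m)^{-5}.
\end{equation}
Then $A\bx=0$ is partition regular over $\PS_c$ if and only if $A$ satisfies the columns condition. In that case, if $N$ is large in terms of $A,c,r$, then every $r$-colouring of $\PS_c(N)$ admits $\gg_{A,c,r}N^{s/c-m}$ non-trivial monochromatic solutions.
\end{thm}

Here $N^{s/c-m}$ is the order of magnitude that a probabilistic heuristic predicts for the total number of solutions in $\PS_c(N)$.

\begin{cor}
If \eqref{eq:range} holds, then every finite colouring of $\PS_c$ admits a monochromatic configuration \eqref{eq:Brauer}.
\end{cor}

Likewise, for each $n$ and all $c$ sufficiently close to $1$, every finite colouring of $\PS_c$ has a colour class containing $n$ numbers together with all of their non-empty subset sums.

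We do not resolve Problem \ref{prob} or Frantzikinakis's problem, and for $m=1$ the range in Theorem \ref{thm:CCH} is much wider than \eqref{eq:range}. The content of Theorem \ref{thm:Rado} is that it covers every system, with polynomial dependence on $m$.

\subsection{Transference in arbitrary complexity}

Put $\gamma=1/c$ and $\phi(x)=x^\gamma$. As in \cite{CCH}, we use the weight
\[
\nu(n)=\phi'(n)^{-1}1_{\PS_c(N)}(n),
\]
whose total mass is $(1+o(1))N$. Say that $A$ is \emph{non-degenerate} if the coordinates $x_1,\ldots,x_s$ are pairwise linearly independent as linear forms on $\ker A$. Theorem \ref{thm:Rado} is a consequence of the following result, by which every colouring of $\PS_c(N)$ has the statistics of some colouring of $[N]$.

\begin{thm}\label{thm:transfer}
Let $A$ be non-degenerate, let $r\in\N$, and assume \eqref{eq:range}. For each partition $\PS_c(N)=C_1\cup\cdots\cup C_r$ there is a partition $[N]=B_1\cup\cdots\cup B_r$ such that $\sum_{n\in C_a}\nu(n)=|B_a|+o(N)$ for all $a\in[r]$, and
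\[
\sum_{A\bx=0}\prod_{i\le s}\nu(x_i)1_{C_{a_i}}(x_i)
=\sum_{A\bx=0}\prod_{i\le s}1_{B_{a_i}}(x_i)+o(N^{s-m})
\]
for all $a_1,\ldots,a_s\in[r]$. The error terms are uniform in the partition.
\end{thm}

\begin{cor}\label{cor:density}
Suppose that the columns of $A$ sum to zero, and assume \eqref{eq:range}. Let $\alpha>0$, let $N$ be large, and let $C\subseteq\PS_c(N)$ with $|C|\ge\alpha|\PS_c(N)|$. Then $A\bx=0$ has $\gg_{A,c,\alpha}N^{s/c-m}$ non-trivial solutions in $C$.
\end{cor}

\begin{remark}
Theorem \ref{thm:transfer} is false for $c>1+1/m$. For progressions of length $m+2$, the constant solutions alone contribute
\[
\sum_n\nu(n)^{m+2}\asymp N^{1+(m+1)(1-\gamma)},
\]
which then exceeds any constant multiple of $N^2$. Thus the largest range of the form $1<c<1+\eps_m$ in which the theorem holds satisfies $m^{-5}\ll\eps_m\le m^{-1}$.
\end{remark}

Higher-order transference usually rests on a linear forms condition \cite{CFZ,GT08}. For progressions of length $\ell$, the condition of Conlon, Fox and Zhao \cite{CFZ} involves $\ell2^{\ell-1}$ forms in $2\ell$ variables, and a set of density $N^{-\eps}$ can satisfy it only if $\eps\ll2^{-\ell}$. Li and Pan \cite{LP} used such a condition to find progressions of Piatetski-Shapiro primes. Shao and Sun \cite{SS} recently extended their range to $1-\gamma<2^{-C\ell}$, and also counted solutions to systems of finite complexity in these primes. One would expect those methods to give Theorem \ref{thm:Rado} when $c-1$ is exponentially small. For large $m$, the range \eqref{eq:range} extends far beyond the point at which the linear forms condition fails.

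\subsection{Methods}

Everything rests on an estimate of the shape
\begin{equation}\label{eq:key}
\sum_x(\nu-1_{[N]})(\psi_0(x))\prod_{j\ge1}f_j(\psi_j(x))=o(N^{\dim x}),
\end{equation}
for affine forms $\psi_j$ and arbitrary functions $0\le f_j\le\nu$. The usual proof eliminates the $f_j$ by Cauchy--Schwarz, and each step doubles the number of sparse weights. We apply those steps only to bounded functions, on small grids where the sparse weights are essentially constant. There are two stages.

\begin{enumerate}
\item We cover the range of summation almost uniformly by grids $x+d\cH$, where $\cH$ is a box whose side is a small power of $N$. On each grid the weights $\nu(\psi_j)$ with $j\ge1$ are almost constant, while $\nu(\psi_0)$ is the normalised indicator of a thin Bohr set of a polynomial $P$ of our choosing. If the system has complexity less than $k$, this costs only $k+1$ Diophantine conditions for each weight.
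\item We show that bounded functions cannot distinguish this Bohr set from the whole grid. The Bohr set is in turn covered by grids of bounded size, which reduces matters to nilsequences, and then to their horizontal characters. The only possible obstruction is a character that resonates with $P$ in degree $k$, and the complexity of the system rules this out.
\end{enumerate}

No step loses a power of the density that depends on the dimension of a nilmanifold. This is why the range of $c$ is independent of the number of colours.

Several ingredients are due to others. The local polynomial structure of $n^c$ was exploited by Frantzikinakis and Wierdl \cite{FW} and in \cite{SY}. Reduction to nilsequences followed by equidistribution is the scheme used for Hardy sequences by Frantzikinakis \cite{Fra}, and the need for a range independent of the nilmanifold also arises in \cite{SS}. To pass from \eqref{eq:key} to Theorem \ref{thm:transfer}, we adapt the proof of the dense model theorem due to Gowers \cite{Gow} and to Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}, and the densification argument of \cite{CFZ,Zha}.

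\subsection*{Organisation}

Section \ref{sec:prelim} collects standard tools. We treat thin Bohr sets in Section \ref{sec:Bohr}, and prove \eqref{eq:key} in Section \ref{sec:grids}. Section \ref{sec:transfer} contains the dense model and counting lemmas. The results above are deduced in Section \ref{sec:apply}.

\subsection*{Notation}

We write $[N]$ for the set of positive integers up to $N$, and $e(x)$ for $e^{2\pi ix}$. The distance from $x$ to $\Z$ is $\|x\|$, and $|l|$ is the supremum norm of a vector $l$. The symbol $\E$ denotes an average over the integer points of a set. Implied constants, and the rates in $o(\cdot)$, may depend on $c$ and on any data described as fixed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exponential sums}

We use a variant of the Kusmin--Landau inequality.

\begin{lemma}\label{lem:KL}
Let $f$ be a smooth real function on an interval $I$, with $\|f'\|\ge\lambda>0$ and $|f''|\le\Lambda$ throughout. Then
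\[
\sum_{n\in I}e(f(n))\ll\lambda^{-1}+\Lambda|I|\lambda^{-2}.
\]
\end{lemma}

\begin{proof}
Write $e(f(n))=a_n(e(f(n+1))-e(f(n)))$, where $a_n^{-1}=e(f(n+1)-f(n))-1$. By the mean value theorem, $a_n\ll\lambda^{-1}$ and $a_{n+1}-a_n\ll\Lambda\lambda^{-2}$. Now sum by parts.
\end{proof}

Fix a smooth function $w\ge0$ of integral $1$, supported on $[-1,1]$, with $w\ge1/2$ on $[-1/2,1/2]$. For $0<\eta<1/2$, set
\[
w_\eta(\alpha)=\eta^{-1}\sum_{n\in\Z}w((\alpha+n)/\eta).
\]
This function has mean $1$ on $\R/\Z$ and vanishes unless $\|\alpha\|\le\eta$. It satisfies $w_\eta\ll\eta^{-1}$ and $w_\eta'\ll\eta^{-2}$. Its $l$th Fourier coefficient is at most $1$ in modulus, and is $O_B((\eta|l|)^{-B})$ for every $B$. Hence, if $\eta_1,\ldots,\eta_j\ge L^{-3/4}$, then
\begin{equation}\label{eq:Fourier}
\prod_{i\le j}w_{\eta_i}(\alpha_i)=1+\sum_{0<|l|\le L}a(l)e(l\cdot\alpha)+O_j(L^{-1}),\qquad|a(l)|\le1.
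\end{equation}

\subsection{Nilsequences}

We follow the terminology of \cite{GT10,GT12} for Gowers norms, filtered nilmanifolds $G/\Gamma$ and polynomial sequences. A \emph{horizontal character} is a continuous homomorphism $\chi:G\to\R$ with $\chi(\Gamma)\subseteq\Z$. If $g$ is a polynomial sequence in $G$, then $\chi\circ g$ is a real polynomial of bounded degree. A family of nilsequences $F(g(n)\Gamma)$ has \emph{bounded complexity} if the filtered nilmanifolds come from a finite list and the functions $F$ have bounded Lipschitz norm.

The generalised von Neumann inequality states that if $N'$ is prime, $j\ge2$, and $\lambda_0,\ldots,\lambda_j$ are pairwise independent linear forms on $(\Z/N'\Z)^2$, then
\begin{equation}\label{eq:gvN}
\Big|\E_x\prod_{i=0}^jF_i(\lambda_i(x))\Big|\le\|F_0\|_{U^j(\Z/N'\Z)}\qquad(|F_i|\le1).
\end{equation}

The next lemma is a weak form of \cite[Theorem 1.2]{GT10}, which rests on the inverse theorem of Green, Tao and Ziegler \cite{GTZ}.

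\begin{lemma}\label{lem:reg}
Let $j\ge2$ and $\kappa>0$. For any interval $I$ and any $F:I\to[0,1]$, there is a nilsequence $F':I\to[0,1]$, of complexity bounded in terms of $j$ and $\kappa$, such that $\|F-F'\|_{U^j(I)}\le\kappa$.
\end{lemma}

The next two lemmas are the equal-sides case of \cite[Theorem 8.6]{GT12}, as proved in the erratum, and \cite[Lemma 4.5]{GT12}. We have passed from binomial to monomial coefficients, at the cost of a bounded integer multiplier.

\begin{lemma}\label{lem:Leibman}
Fix a filtered nilmanifold $G/\Gamma$, a continuous function $F$ on it, $p\in\N$ and $\kappa>0$. There is a finite set $X$ of non-trivial horizontal characters with the following property. If $H\in\N$ and $g:\Z^p\to G$ is a polynomial sequence with
\[
\Big|\E_{h\in[H]^p}F(g(h)\Gamma)-\int_{G/\Gamma}F\Big|>\kappa,
\]
then, for some $\chi\in X$, every coefficient $\theta$ of $\chi\circ g$ of degree $j\ge1$ satisfies $\|\theta\|\ll H^{-j}$.
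\end{lemma}

We refer to the case $G/\Gamma=\R/\Z$ as Weyl's inequality.

\begin{lemma}\label{lem:recurrent}
Fix $a\in\N$ and $\kappa>0$, and let $0<\eps<\kappa/10$. Let $f(n)=\sum_{j\le a}\theta_jn^j$, and suppose that $\|f(n)\|\le\eps$ for at least $\kappa H$ values $n\in[H]$. Then there is a positive integer $r\ll1$ such that $\|r\theta_j\|\ll\eps H^{-j}$ for $1\le j\le a$.
\end{lemma}

\begin{defn}
Let $M\to\infty$ along a sequence, and let $\theta\in\R$ vary along this sequence. We call $\theta$ \emph{major} in degree $j\ge1$ if $\|r\theta\|\ll M^{-j}$ for some fixed $r\in\N$. We call it \emph{minor} in degree $j$ if $M^j\|r\theta\|\to\infty$ for every fixed $r\in\N$. For a non-constant term of a polynomial, $j$ is understood to be the degree of the monomial.
\end{defn}

After passing to a subsequence, each of countably many given coefficients is either major or minor. Both properties are unaffected by multiplication by a fixed non-zero integer.

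\begin{lemma}\label{lem:factor}
Fix a filtered nilmanifold $G/\Gamma$. Let $M\to\infty$, let $M'\asymp M$, and let $g:\Z^p\to G$ be a polynomial sequence varying with $M$. Along a subsequence, there are a fixed $q\in\N$, a fixed connected rational subgroup $G'\le G$, and a factorisation $g=g_\sm g'g_\rat$ such that:
\begin{enumerate}[(i)]
\item on $[M']^p$, the map $g_\sm$ takes values in a fixed compact set, and its values at adjacent points are at distance $O(1/M)$;
\item $g_\rat(h)\Gamma=g_*\Gamma$, for a fixed rational $g_*\in G$ depending only on $h$ modulo $q$;
\item $g'$ is a polynomial sequence in $G'$, and $\chi\circ g'$ has a minor coefficient for every non-trivial horizontal character $\chi$ of $G'/(G'\cap\Gamma)$.
\end{enumerate}
\end{lemma}

This is the sequential form of the factorisation theorem \cite[Theorem 10.2]{GT12}. If the orbit fails to be totally $\kappa$-equidistributed along a subsequence, for some fixed $\kappa>0$, one applies \cite[Proposition 9.2]{GT12} to pass to a subgroup of smaller dimension. After at most $\dim G$ steps the orbit is totally $o(1)$-equidistributed. This gives (iii): if all coefficients of $\chi\circ g'$ were major, then $e(r\chi\circ g')$ would be nearly constant on a cube of side $\gg M$, for some fixed $r$.

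\section{Thin polynomial Bohr sets}\label{sec:Bohr}

Fix integers $k\ge2$ and $p\ge1$, and write points of $\Z^{1+p}$ as $h=(n,y)$. Fix non-zero linear forms $\lambda_1,\ldots,\lambda_t:\Z^{1+p}\to\Z$ satisfying the following complexity hypothesis.
\begin{enumerate}
\item[(C)] There are $v_1,\ldots,v_k\in\Z^{1+p}$, each with non-zero first coordinate, such that every $\lambda_j$ vanishes on some $v_i$.
\end{enumerate}
In this section $\eta\to0$, and
\begin{equation}\label{eq:QMJ}
Q=\lceil\eta^{-20}\rceil,\qquad M=Q^{2k},\qquad J=Q^2M,\qquad\rho=Q^{2k+1}J^{-k-1}.
\end{equation}
For $\tau\in\R$, put
\[
P(n)=\tau+\rho n^{k+1},\qquad\omega(n)=\omega_\tau(n)=w_\eta(P(n)),\qquad\cH=(J,2J]\times[J]^p.
\]

\begin{prop}[Sampling on a Bohr set]\label{prop:Bohr}
Uniformly in $\tau\in\R$ and $F_1,\ldots,F_t:\Z\to[0,1]$,
\[
\E_{h\in\cH}(\omega(n)-1)\prod_{j\le t}F_j(\lambda_j(h))=o(1).
\]
\end{prop}

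The point is that $J=\eta^{-O(k)}$. Expanding $\omega$ as a Fourier series and applying Cauchy--Schwarz would require an exponent of size about $2^k$.

Proportional forms can be merged, so we assume that the $\lambda_j$ are pairwise independent. By (C), none of them is a multiple of $n$.

\subsection{Progressions inside the Bohr set}

Fix $\sigma\in(0,1]$. In this section $d$ and $d'$ range over the integers in $\cD=(\sigma M,2\sigma M]$. Define
\[
\alpha_i(n,d)=\frac{P^{(i)}(n)}{i!}d^i,\qquad V(n,d)=\prod_{i=1}^kw_{\eta^3}(\alpha_i(n,d)).
\]
For $n\asymp J$ and $1\le i\le k+1$, we have $\alpha_i(n,d)\asymp Q^{2(k-i)+1}$. In particular $\alpha_{k+1}\ll1/Q$. So if $V(n,d)\ne0$ and $u\in\Z$ is fixed, then $\|P(n+ud)-P(n)\|\ll\eta^3$, whence
\begin{equation}\label{eq:const}
\omega(n+ud)=\omega(n)+O(\eta).
\end{equation}

\begin{lemma}\label{lem:V}
The following hold uniformly in $\tau$.
\begin{enumerate}[(a)]
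\item For fixed $u\in\Z$ and all $n\in[J/2,3J]$, we have $\E_dV(n-ud,d)=1+O(\eta^2)$.
\item For all $d\in\cD$, we have $\E_{J<n\le2J}\omega(n)V(n,d)=1+o(1)$.
\item Let $I\subseteq[J/2,3J]$ be a progression with fixed common difference and $\asymp M$ terms, and let $n_0\in I$. Then $\E_{n\in I}\omega(n)=1+o(1)$. Moreover, for $\eta$ small and all $d\in\cD$,
\[
\E_{n\in I}\omega(n)V(n,d)\ll\mu(d):=w_{4\eta^3}(\alpha_k(n_0,d)),
\]
with an absolute implied constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:Fourier} with $L=\eta^{-4}\le Q^{1/5}$. Given a frequency $l\ne0$, let $f=\sum_jl_j\alpha_j$ be the corresponding phase, and let $i$ be least with $l_i\ne0$. The derivatives of consecutive $\alpha_j$ differ in size by a factor $\asymp Q^2$, so the term $j=i$ dominates $f'$.

In (a), we regard $f$ as a function of $d$, and $1\le i\le k$. Then
\[
|f'|\asymp|l_i|Q^{2(k-i)+1}/M\ll L/Q,\qquad|f''|\ll|f'|/M.
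\]
By Lemma \ref{lem:KL}, the average of $e(f)$ is $O(Q^{-2(k-i)-1})$. There are $O(L^{k-i+1})$ frequencies with a given $i$, so the total contribution is $O(L/Q)$. Part (b) is the same, with $f$ a function of $n$, with $0\le i\le k$, and with $J$ in place of $M$.

For (c), first omit the factor $w_{\eta^3}(\alpha_k)$. The range is shorter than in (b) by a factor $\asymp Q^2$, so the average of $e(f)$ is $O(Q^{-2(k-1-i)-1})$. Now $0\le i\le k-1$, and there are $O(L^{k-i})$ frequencies with a given $i$. Hence $\omega\prod_{1\le i<k}w_{\eta^3}(\alpha_i)$ has mean $1+o(1)$ on $I$, and so does $\omega$. Finally $\alpha_k(n,d)=\alpha_k(n_0,d)+O(1/Q)$ on $I$, so the omitted factor is $O(\mu(d))$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $|\Phi|\le1_S$, where $S\subseteq\cH$. Fix $u\in\Z$, and let $y(d)\in\Z^p$ be arbitrary. Then
\[
\sum_h\omega(n)\Phi(h)=\E_d\sum_h\omega(n)V(n,d)\Phi\big(h+(ud,y(d))\big)+O(\eta|S|).
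\]
\end{lemma}

\begin{proof}
The main term on the right equals $\sum_h\Phi(h)\E_d\,\omega(n-ud)V(n-ud,d)$. Apply \eqref{eq:const} and Lemma \ref{lem:V}(a).
\end{proof}

\subsection{Control by Gowers norms}

Let $\cI$ be the partition of $\Z$ into the intervals $(iM,(i+1)M]$.

\begin{lemma}\label{lem:control}
For each $\kappa>0$ there is $\kappa'>0$ such that the following holds. Let $F_1,\ldots,F_t:\Z\to[-1,1]$, and suppose for some $j$ that $\|F_j\|_{U^{2^{t+1}}(I)}\le\kappa'$ for all $I\in\cI$. Then
\[
\Big|\E_{h\in\cH}\omega(n)\prod_{i\le t}F_i(\lambda_i(h))\Big|\le\kappa+o(1).
\]
\end{lemma}

\begin{proof}
We may take $j=1$. Choose $z,z'\in\Z^{1+p}$, with first coordinates $1$ and $0$ respectively, such that the $t+2$ binary forms $u$, $v$, $\lambda_i(uz+vz')$ are pairwise independent. A generic choice works, since $n,\lambda_1,\ldots,\lambda_t$ are pairwise independent.

Let $H$ be a large fixed integer, and take $\sigma=1$. Apply Lemma \ref{lem:shift} with $S=\cH$ and the shifts $d(uz+vz')$, and average over $u,v\in[H]$. Points within $O(HM)$ of the boundary of $\cH$ contribute $O(H\eta^{-1}Q^{-2})=o(1)$, by Lemma \ref{lem:V}(a). So the quantity to be estimated is at most
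\[
\E_d\E_{h\in\cH}\omega(n)V(n,d)\Big|\E_{u,v\in[H]}\prod_{i\le t}F_i\big(\lambda_i(h)+d\lambda_i(uz+vz')\big)\Big|+o(1).
\]
Let $C$ be large in terms of the forms and $z,z'$, and choose a prime $N'\in[10CH,20CH]$. Let $\cN(x,d)$ be the $U^{t+1}(\Z/N'\Z)$ norm of $b\mapsto F_1(x+db)1_{|b|\le CH}$. We apply \eqref{eq:gvN}, treating the cutoffs on $u$ and $v$ as two further functions. This bounds the inner average by $O(\cN(\lambda_1(h),d))$.

For each $n$, the form $\lambda_1(n,y)$ takes any given value for at most a proportion $1/J$ of $y\in[J]^p$. Averaging over $y$, and then over $n$ by Lemma \ref{lem:V}(b), we obtain the bound
\[
O\big(\E_d\E_{|x|\le CJ}\cN(x,d)\big)+o(1),
\]
where the implied constant does not depend on $H$.

Now $\cN(x,d)^{2^{t+1}}$ is $(N')^{-t-2}$ times the sum of $\prod_\epsilon F_1(x+db_\epsilon)$ over all integer parallelepipeds $(b_\epsilon)_{\epsilon\in\{0,1\}^{t+1}}$ in $[-CH,CH]$. Those with a repeated vertex contribute $O(1/H)$. For each of the others, we average over $x$ and $d$. At a cost of $o(1)$, we may translate $x$ so that one vertex is $0$, and split the range of $x$ into intervals $I\in\cI$. The $2^{t+1}+1$ forms $x+db_\epsilon$ and $d$ are pairwise independent. So \eqref{eq:gvN}, with a prime modulus $\asymp_HM$, bounds the average over $I\times\cD$ by $O_H(\kappa')$. Thus
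\[
\E_d\E_{|x|\le CJ}\cN(x,d)^{2^{t+1}}\le O(1/H)+O_H(\kappa')+o(1).
\]
Apply H\"older's inequality, choose $H$ large, and then choose $\kappa'$ small.
\end{proof}

\subsection{Distribution of the common differences}

Near a given $n_0\asymp J$, the available common differences lie in the thin set on which
\[
\mu(d)=w_{4\eta^3}(\alpha d^k),\qquad\alpha=(k+1)\rho n_0\asymp QM^{-k},
\]
is supported. By \eqref{eq:Fourier} and Lemma \ref{lem:KL}, we have $\E_d\mu(d)=1+o(1)$. We show that no monomial other than $d^k$ can detect this set.

\begin{lemma}\label{lem:diff}
Fix integers $a,b\ge0$ with $(a,b)\ne(0,0),(k,0)$, and fix $\eps>0$. If $\theta$ is minor in degree $a+b$, then
\[
\E_{d,d'}\mu(d)1_{\|\theta d^a(d')^b\|\le\eps}\le2\eps+o(1).
\]
\end{lemma}

\begin{proof}
By Weyl's criterion, it suffices to prove that $\E_{d,d'}\mu(d)e(\theta d^a(d')^b)=o(1)$ for every minor $\theta$. Suppose instead that this average is $\gg1$ in modulus along a subsequence. By Weyl's inequality, $a\ge1$.

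Divide $\cD$ into \emph{blocks} $d_0+[\ell]$ of length $\ell=\lfloor MQ^{-3/2}\rfloor$, discarding a negligible remainder. On each block, $\mu$ varies by $O(\eta^{-6}Q^{-1/2})=o(1)$. Since $k\ge2$, we also have $M/\ell^2=o(1)$.

We shall use the following observation. Let $0<\eps'\ll1$ and $|\theta'|\le1/2$. Suppose that for some block, and for $1\le i\le a$, the coefficient of $x^i$ in $\theta'(d_0+x)^a$ is within $O(\eps'\ell^{-i})$ of an integer. Then
\begin{equation}\label{eq:descent}
|\theta'|M^a\ll\eps'M/\ell.
\end{equation}
Indeed, $|\theta'|M^{a-i}\ll\eps'\ell^{-i}$ holds for $i=a$. If it holds for some $i\ge2$, then the coefficient of $x^{i-1}$ is $O(M\ell^{-i})=o(1)$. Its modulus therefore equals its distance from $\Z$, and the bound follows for $i-1$. The case $i=1$ is \eqref{eq:descent}.

\emph{Case $b\ge1$.} The average over $d'$ is $\gg1$ in modulus for a set of $d$ carrying a positive proportion of the mass of $\mu$. By Weyl's inequality and the pigeonhole principle, there is $r\ll1$ such that $\|r\theta d^a\|\ll M^{-b}$ on a set of the same kind. This set has density $\gg1$ in some block. By Lemma \ref{lem:recurrent} and \eqref{eq:descent}, there is a multiple $r'\ll1$ of $r$ such that $r'\theta\equiv\theta'\pmod1$, where $|\theta'|M^a\ll M^{1-b}/\ell=o(1)$. For $d$ in our set, we then have
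\[
|\theta'|d^a=\|r'\theta d^a\|\ll M^{-b}.
\]
Hence $\|r'\theta\|\ll M^{-a-b}$, which is impossible for minor $\theta$.

\emph{Case $b=0$.} The average of $e(\theta d^a)$ over some block is $\gg1$ in modulus. By Weyl's inequality and \eqref{eq:descent}, we can write $\theta$ as a rational of denominator $r\ll1$ plus a real number $\theta'$ with $|\theta'|M^a\ll Q^{3/2}$. As $\theta$ is minor, $|\theta'|M^a\to\infty$.

Split $\cD$ into classes modulo $r$, and expand $\mu$ by \eqref{eq:Fourier} with $L=\eta^{-4}$. The phases $l\alpha d^k+\theta'd^a$ with $|l|\le L$ have derivative $O(Q^{3/2}/M)=O(Q^{-2})$. So each average over a class differs by $O(Q^{-2})$ from
\[
\frac1\sigma\int_\sigma^{2\sigma}e(l\alpha M^kx^k+\theta'M^ax^a)\,\mathrm dx.
\]
For $l=0$ this is $o(1)$. For $l\ne0$, take $x^a$ as the variable of integration. Since $a\ne k$, the phase then has second derivative $\asymp|l|Q$ in modulus, and van der Corput's lemma bounds the integral by $O(Q^{-1/2})$. As $LQ^{-1/2}=o(1)$, we again have a contradiction.
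\end{proof}

\subsection{Nilsequences on the Bohr set}

\begin{lemma}\label{lem:nil}
Let $S\subseteq\cH$ be a cube of side $\asymp M$, and let $F_1,\ldots,F_t$ be nilsequences of bounded complexity. Then, uniformly in these data and in $\tau,\tau'\in\R$,
\[
\E_{h\in S}(\omega_\tau(n)-\omega_{\tau'}(n))\prod_{j\le t}F_j(\lambda_j(h))=o(1).
\]
\end{lemma}

\begin{proof}
It suffices to show that any sequence of data with $\eta\to0$ has a subsequence on which the average is eventually as small as we please. We pass to subsequences without comment. By the Arzel\`a--Ascoli theorem, we may assume that
\[
\prod_jF_j(\lambda_j(h))=F(g(h)\Gamma),\qquad g(h)=\big(g_j(\lambda_j(h))\big)_{j\le t},
\]
where $G/\Gamma=\prod_jG_j/\Gamma_j$ and the continuous function $F$ are fixed. We expand polynomials about a corner of $S$, and apply Lemma \ref{lem:factor} on $S$.

\emph{Step 1: reduction to a cell.} Cut each side of $S$ into a large fixed number of nearly equal intervals. A \emph{cell} is the intersection of one of the resulting boxes with a residue class modulo $q$. On a cell $\cC$ we have
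\begin{equation}\label{eq:cell}
g(h)\Gamma=g_\sm(h)g_*g''(h)\Gamma,\qquad g''=g_*^{-1}g'g_*.
\end{equation}
Here $g''$ is a polynomial sequence in the rational subgroup $G''=g_*^{-1}G'g_*$. Put $\Gamma''=G''\cap\Gamma$, and regard $G''/\Gamma''$ as a closed subset of $G/\Gamma$. Since $g_*\Gamma g_*^{-1}$ is commensurable with $\Gamma$, property (iii) of Lemma \ref{lem:factor} also holds for $g''$.

If the cells are small, then $g_\sm$ is close to a fixed element on each of them. Moreover $\omega$ has mean $1+o(1)$ on every cell, by Lemma \ref{lem:V}(c). It is therefore enough to prove, for any sequence of values of $\tau$, that
\begin{equation}\label{eq:goal}
\E_{h\in\cC}\omega(n)F''(g''(h)\Gamma'')=o(1)
\end{equation}
whenever $F''$ is a fixed continuous function on $G''/\Gamma''$ with mean zero and $|F''|\le1$.

\emph{Step 2: excluding resonance.} Let $\chi$ be a non-trivial horizontal character of $G''/\Gamma''$. We may assume that each coefficient of $\chi\circ g''$ is major or minor. Let $j(\chi)\ge1$ be the largest degree of a minor coefficient. We claim that some minor coefficient of degree $j(\chi)$ belongs to a monomial other than $n^k$.

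Suppose not. Then the coefficient $\theta$ of $n^k$ is minor, and all other coefficients of degree at least $k$ are major. So, for some fixed $r\in\N$, we have $r\chi\circ g''\equiv f+f_1\pmod1$, where
\[
f(h)=r\theta n^k+(\text{terms of degree less than }k)
\]
and $f_1$ has gradient $O(1/M)$ on $S$.

Extend $e(r\chi)$ from $G''/\Gamma''$ to a continuous function on $G/\Gamma$. Let $\cC'$ be the intersection of $\cC$ with a sufficiently small sub-box of side $\gg M$, on which $f_1$ and $g_\sm$ are nearly constant. By \eqref{eq:cell}, a unimodular multiple of $e(f(h))$ is then within $1/4$ on $\cC'$ of a fixed continuous function of $g(h)\Gamma$. By the Stone--Weierstrass theorem, that function is within $1/4$ of a fixed finite sum of products of continuous functions on the factors $G_j/\Gamma_j$. Hence there are $1$-bounded functions $B_j$ on $\Z$ such that
\[
\Big|\E_{h\in\cC'}e(-f(h))\prod_jB_j(\lambda_j(h))\Big|\gg1.
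\]

Replace $h$ by $h+q\sum_{i\le k}x_iv_i$, with $v_i$ as in (C), and average over $x\in[\kappa M]^k$. If $\kappa>0$ is small and fixed, the lower bound persists. It therefore holds for the average over $x$ at some fixed $h$. Each factor $B_j$ is independent of one of the $x_i$, so $k$ applications of Cauchy--Schwarz remove all of them. The terms of $f$ of degree less than $k$ disappear too. Writing $n_i\ne0$ for the first coordinate of $v_i$, we are left with
\[
\Big|\E_{x,x'\in[\kappa M]^k}e\Big(k!\,q^kr\theta\prod_{i\le k}n_i(x_i-x_i')\Big)\Big|\gg1.
\]
By Weyl's inequality $\theta$ is not minor. This contradiction proves the claim.

\emph{Step 3: proof of \eqref{eq:goal}.} Fix $\kappa>0$, and let $X$ be the finite set given by Lemma \ref{lem:Leibman} for $F''$ and $\kappa$, in $1+p$ variables. Let $H$ be a large fixed integer, and take $\sigma=H^{-2}$. The implied constants below do not depend on $H$.

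Apply Lemma \ref{lem:shift} with $S=\cC$ and the shifts $q(ud,d'v)$, and average over $d'\in\cD$ and $(u,v)\in[H]\times[H]^p$. These shifts preserve residue classes modulo $q$, and have size $O(M/H)$. By Lemma \ref{lem:V}(a) and (c), points this close to the boundary of the box containing $\cC$ contribute $O(1/H)+o(1)$. So the left-hand side of \eqref{eq:goal} has modulus at most
\begin{equation}\label{eq:small}
\E_{d,d'}\E_{h\in\cC}\omega(n)V(n,d)\Big|\E_{u,v}F''\big(g''(h+q(ud,d'v))\Gamma''\big)\Big|+O(1/H)+o(1).
\end{equation}

Suppose that the inner average exceeds $\kappa$ in modulus. Then, for some $\chi\in X$, all non-constant coefficients of
\begin{equation}\label{eq:restricted}
(u,v)\mapsto\chi\circ g''(h+q(ud,d'v))
\end{equation}
are within $O(1/H)$ of integers. Put $j=j(\chi)$. Let $\theta$ be the minor coefficient supplied by Step 2, attached to the monomial $n^ay^{\mathbf b}$, and put $b=j-a$. Choose a fixed $r$ such that all coefficients of $r\chi\circ g''$ of degree $j'>j$ are within $O(M^{-j'})$ of integers. These contribute $O(\sigma^j)$ modulo $1$ to $r$ times the coefficient of $u^av^{\mathbf b}$ in \eqref{eq:restricted}. The only other monomial that contributes is $n^ay^{\mathbf b}$. Thus
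\[
\|rq^j\theta d^a(d')^b\|\ll1/H,\qquad(a,b)\ne(k,0).
\]
This condition does not involve $h$. By Lemma \ref{lem:V}(c) and Lemma \ref{lem:diff}, the pairs $(d,d')$ satisfying it for some $\chi\in X$ contribute $O(1/H)+o(1)$ to \eqref{eq:small}. The remaining pairs contribute at most $\kappa+o(1)$. Choosing $\kappa$ small and then $H$ large proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Bohr}]
Since $\int_0^1\omega_{\tau'}(n)\,\mathrm d\tau'=1$, it suffices to prove the estimate with $\omega_\tau-\omega_{\tau'}$ in place of $\omega-1$, uniformly in $\tau'$. Fix $\kappa>0$. By Lemmas \ref{lem:reg} and \ref{lem:control}, at a cost of $O(\kappa)+o(1)$ we may assume that each $F_j$ is a nilsequence of bounded complexity on each $I\in\cI$.

Tile $\cH$ by cubes of side $\lfloor\kappa M\rfloor$. The remainder contributes $O(\eta^{-1}Q^{-2})$. Discard the cubes whose image under some $\lambda_j$ meets two intervals of $\cI$. For each $n$ this removes a proportion $O(\kappa)$ of the $y$, so the cost is $O(\kappa)$. Lemma \ref{lem:nil} applies to every remaining cube. As $\kappa$ is arbitrary, we are done.
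\end{proof}

\section{Covering by grids}\label{sec:grids}

We now prove a precise form of \eqref{eq:key}. From here on, $N\to\infty$.

\begin{prop}[Removing one weight]\label{prop:remove}
Let $k\ge2$ and $1<c\le1+(9k)^{-5}$. Let $p\ge1$, and let $\psi_0,\ldots,\psi_t:\Z^{1+p}\to\Z$ be affine forms whose linear parts $\lambda_0,\ldots,\lambda_t$ are fixed, pairwise independent, and without a common non-zero root. Suppose that there are $v_1,\ldots,v_k\in\Z^{1+p}\setminus\ker\lambda_0$ such that each of $\lambda_1,\ldots,\lambda_t$ vanishes on some $v_i$. Let $0\le q\le\min\{k,t\}$, and let
\[
0\le f_j\le\nu\quad(1\le j\le q),\qquad0\le f_j\le1_{[N]}\quad(q<j\le t).
\]
Then
\[
\sum_{x\in\Z^{1+p}}(\nu-1_{[N]})(\psi_0(x))\prod_{j=1}^tf_j(\psi_j(x))=o(N^{1+p}),
\]
uniformly in the $f_j$ and in the constant terms of the $\psi_j$.
\end{prop}

After a unimodular change of variables, $\lambda_0(n,y)=bn$ for some $b\ne0$. Then $\lambda_1,\ldots,\lambda_t$ satisfy (C). Put $\delta=N^{\gamma-1}$, so that $\nu\ll1/\delta$. Take $\eta=\delta^2$ in \eqref{eq:QMJ}, and set
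\[
\beta=\delta^{k+2},\qquad\zeta=J^{-k-2},\qquad L=\zeta^{-2},\qquad R=N^{\gamma/(k+3/2)}.
\]
For large $N$, we have
\begin{equation}\label{eq:sizes}
J\ge\beta^{-40},\qquad L\ge(J/\beta)^{k+2}\ge\beta^{-10k},\qquad N\ge R\ge L^{40k^2}.
\end{equation}
Only the last inequality needs comment. We have $\log R\ge\gamma(\log N)/(2k)$ and
\[
\log L=(2k+4)(2k+2)\log Q\le12k^2\cdot41(1-\gamma)\log N.
\]
So it suffices that $c-1=(1-\gamma)/\gamma$ be at most $1/(39360k^5)$, and this holds by hypothesis.

\subsection{Good points}

Let $U$ be the set of $x\in\Z^{1+p}$ such that $\psi_j(x)\in[N]$ for all $j$. It lies in a box of side $O(N)$. Fix $h_0\in\Z^{1+p}$ such that all $b_j=\lambda_j(h_0)$ are non-zero. Write $\xi_j=\psi_j(x)/N$, and call $x\in U$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] $\beta\le\xi_j\le1-\beta$ for all $j$, and $|b_i\xi_j-b_j\xi_i|\ge\beta$ for $i\ne j$.
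\item[(G2)] $\|\phi(\psi_j(x))\|\ge\beta$ and $\|\phi(\psi_j(x)+1)\|\ge\beta$ for $1\le j\le q$.
\item[(G3)] For $1\le i\le k+1$, all $l\in\Z^{q+1}$ with $0<|l|\le L$, and all $a\in\Z$ with $|a|\le L^2$,
\[
\Big|\sum_{j=0}^ql_j\xi_j^{\gamma-i}-\frac a{\gamma\delta}\Big|\ge L^{-8k^2}.
\]
\end{enumerate}

\begin{lemma}\label{lem:good}
All but $O(\beta N^{1+p})$ points of $U$ are good.
\end{lemma}

\begin{proof}
The affine forms in (G1) are non-constant, so that condition fails for $O(\beta N^{1+p})$ points. The second derivative test gives $\sum_{z\le N}e(l\phi(z))\ll l^{1/2}N^{\gamma/2}+N^{1-\gamma/2}$ for $l\ge1$. As $\beta\ge N^{-1/100}$, the Erd\H{o}s--Tur\'an inequality shows that $\|\phi(z)\|<\beta$ for only $O(\beta N)$ values $z\le N+1$. This deals with (G2).

For (G3), cover $U$ by $O(N^p)$ lines $x+\Z h_0$, and parametrise each as $x+\theta Nh_0$. Fix a line and $i,l,a$, and let $F(\theta)$ be the expression inside the modulus in (G3). For $\ell\ge1$, the derivative $F^{(\ell)}$ is a fixed non-zero multiple of
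\[
\sum_{j=0}^ql_j\xi_j^{\gamma-i}(b_j/\xi_j)^\ell.
\]
At a point satisfying (G1), the numbers $b_j/\xi_j$ are $\beta$-separated, and their moduli lie between $1$ and $O(1/\beta)$. Lagrange interpolation therefore gives
\[
\max_{1\le\ell\le q+1}|F^{(\ell)}|\gg\beta^{2q}\ge1/L.
\]
Within $L^{-4}$ of such a point, the derivatives of orders $1,\ldots,q+2$ are $O(L^2)$.

Divide the range of $\theta$ into $O(L^4)$ intervals of length $L^{-4}$. On any of these that contains a point satisfying (G1), a single derivative of order at most $k+1$ is $\gg1/L$ in modulus throughout. By Rolle's theorem and the standard sublevel set estimate, the part where $|F|<L^{-8k^2}$ is a union of $O(1)$ intervals, of total length
\[
\ll L^{-(8k^2-1)/(k+1)}\le L^{-k-8}.
\]
It therefore contains $O(NL^{-k-8})$ points of the line. Summing over the $O(L^4)$ intervals and the $O(L^{k+3})$ triples $(i,l,a)$ gives $O(N/L)$ points on each line, which is acceptable.
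\end{proof}

\subsection{Prescribing Taylor coefficients}

In the rest of this section, $d$ ranges over the integers in $(N/R,2N/R]$. Given real numbers $\vartheta=(\vartheta_{ij})$, define
\[
\alpha_{ij}(x,d)=\binom\gamma i\psi_j(x)^{\gamma-i}d^i,\qquad
W_\vartheta(x,d)=\prod_{i=1}^{k+1}\prod_{j=0}^qw_\zeta(\alpha_{ij}(x,d)-\vartheta_{ij}).
\]
This weight selects the steps $d$ for which the Taylor coefficients of $u\mapsto\phi(\psi_j(x)+du)$ are close to $\vartheta_{ij}$ modulo $1$. All estimates below are uniform in $\vartheta$.

\begin{lemma}\label{lem:W}
If $|h|\ll J$ and $x$ lies within $O(JN/R)$ of a good point, then
\[
\E_dW_\vartheta(x-dh,d)=1+O(1/L).
\]
\end{lemma}

\begin{proof}
Let $\xi_j$ refer to the good point. By \eqref{eq:sizes}, we have $\psi_j(x-dh)=N\xi_j(1+O(L/R))$ and $\xi_j^{\gamma-i}\le L$. Moreover
\[
\frac{\partial}{\partial d}\alpha_{ij}(x-dh,d)=i\binom\gamma i\delta\xi_j^{\gamma-i}(d/N)^{i-1}(1+O(L/R)),
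\]
and the second derivative is $O(\delta LR^{2-i}/N)$.

Expand $W_\vartheta$ by \eqref{eq:Fourier}. For a non-zero frequency $(l_{ij})$, let $f(d)$ be the corresponding phase, and let $i$ be least such that some $l_{ij}\ne0$. Then
\[
f'(d)=i\binom\gamma i\delta(d/N)^{i-1}\sum_{j=0}^ql_{ij}\xi_j^{\gamma-i}+O(\delta L^3R^{-i}),
\qquad f''(d)\ll\frac{\delta L^2R^{2-i}}N.
\]
If $i=1$, we use (G3) with $a$ the integer nearest to the main term. If $i\ge2$, then $f'=o(1)$, and we use (G3) with $a=0$. In both cases
\[
\|f'(d)\|\gg\delta L^{-8k^2}R^{1-i}.
\]
Lemma \ref{lem:KL} now gives
\[
\E_de(f(d))\ll L^{16k^2+2}R^iN^{-\gamma}=L^{16k^2+2}R^{i-k-3/2}.
\]
There are $O(L^{(k+1)(k+2-i)})$ frequencies with a given $i$. By \eqref{eq:sizes}, their total contribution is $O(L^{16k^2+k+3}R^{-1/2})=O(1/L)$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\Phi\ll\delta^{-k-1}$ be supported on $U$, and let $h\in\Z^{1+p}$ with $|h|\ll J$. Then
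\[
\sum_x\Phi(x)=\sum_{x\ \mathrm{good}}\E_dW_\vartheta(x,d)\Phi(x+dh)+O(\delta N^{1+p}).
\]
\end{lemma}

\begin{proof}
The main term is $\sum_x\Phi(x)K(x)$, where
\[
K(x)=\E_dW_\vartheta(x-dh,d)1_{x-dh\ \mathrm{good}}.
\]
By (G1), the function $K$ is supported on $U$. Lemma \ref{lem:W} gives $K\le1+O(1/L)$. Its case $h=0$, together with Lemma \ref{lem:good}, gives $\sum_xK(x)\ge|U|-O(\beta N^{1+p})$. Hence $\sum_{x\in U}|1-K(x)|\ll\beta N^{1+p}$. Finally, $\beta\delta^{-k-1}=\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:remove}}

Let $x$ be good, let $W_\vartheta(x,d)\ne0$, let $|h|\ll J$, and let $0\le j\le q$. Taylor's theorem gives
\begin{equation}\label{eq:Taylor}
\phi(\psi_j(x+dh))\equiv\phi(\psi_j(x))+\sum_{i=1}^{k+1}\vartheta_{ij}\lambda_j(h)^i+O(1/J)\pmod1.
\end{equation}
Indeed $\zeta J^{k+1}=1/J$, and the remainder is $\ll N^\gamma(J/(\beta R))^{k+2}\le LR^{-1/2}$. Put
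\[
\Delta_j=\phi(\psi_j(x)+1)-\phi(\psi_j(x)),
\]
so that $\delta\ll\Delta_j<1$. At $z=\psi_j(x+dh)$, both $\phi'(z)$ and $\phi(z+1)-\phi(z)$ equal $\Delta_j(1+O(1/J))$. Recall also that $z\in\PS_c$ precisely when $[\phi(z),\phi(z+1))$ contains an integer.

We first show that
\begin{equation}\label{eq:upper}
\sum_{x\in U}\prod_{j=1}^q\nu(\psi_j(x))\ll N^{1+p}.
\end{equation}
Apply Lemma \ref{lem:cover} with $h=h_0$, and with $\vartheta_{ij}=0$ for $i\ge2$. On the support of $W_\vartheta$, we see from \eqref{eq:Taylor} that
\[
\nu(\psi_j(x+dh_0))\ll\Delta_j^{-1}1_{\|\phi(\psi_j(x))+\vartheta_{1j}b_j\|\le2\Delta_j}.
\]
The right-hand side does not depend on $d$, so we may average over $d$ using Lemma \ref{lem:W}. Integrating over $\vartheta_{11},\ldots,\vartheta_{1q}\in[0,1]$ then gives \eqref{eq:upper}.

Now let $\Phi$ be the summand in the proposition. Take $\vartheta_{k+1,0}=\rho/b^{k+1}$, and all other $\vartheta_{ij}$ equal to zero. Averaging Lemma \ref{lem:cover} over $h\in\cH$ gives
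\begin{equation}\label{eq:average}
\sum_x\Phi(x)=\sum_{x\ \mathrm{good}}\E_dW_\vartheta(x,d)\E_{h\in\cH}\Phi(x+dh)+o(N^{1+p}).
\end{equation}
Fix a good $x$ and a step $d$ with $W_\vartheta(x,d)\ne0$.

Let $1\le j\le q$. As $z$ moves from $\psi_j(x)$ to $\psi_j(x+dh)$, the endpoints of $[\phi(z),\phi(z+1))$ move by a common integer plus $O(1/J)$. By (G2), membership of $\PS_c$ is unchanged. So $\nu(\psi_j(x+dh))\le2\nu(\psi_j(x))$ for $h\in\cH$. We can therefore write
\[
\prod_{j=1}^tf_j(\psi_j(x+dh))=\prod_{j=1}^q2\nu(\psi_j(x))\cdot\prod_{j=1}^tF_j(\lambda_j(h))\qquad(h\in\cH),
\]
for some $F_j:\Z\to[0,1]$ depending on $x$ and $d$.

For $j=0$, the right-hand side of \eqref{eq:Taylor} is $P(n)+O(1/J)$, with $\tau=\phi(\psi_0(x))$. Unless $P(n)$ lies within $2\eta$ of $0$ or $-\Delta_0$ modulo $1$, it follows that
\[
\nu(\psi_0(x+dh))=(1+O(1/J))\frac1{\Delta_0}\int_0^{\Delta_0}\omega_{\tau+\theta}(n)\,\mathrm d\theta.
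\]
By Lemma \ref{lem:V}(c), the exceptional $n$ form a proportion $O(\eta)$ of $(J,2J]$. Both $\nu$ and the averaged weight are always $O(1/\delta)$. So replacing one by the other incurs a mean error $O(\eta/\delta)=o(1)$. Proposition \ref{prop:Bohr}, applied for each $\theta$, now yields
\[
|\E_{h\in\cH}\Phi(x+dh)|\le o(1)\prod_{j=1}^q\nu(\psi_j(x)),
\]
uniformly in $x$ and $d$. We insert this into \eqref{eq:average}, and conclude by Lemma \ref{lem:W} and \eqref{eq:upper}. \qed

\section{The transference principle}\label{sec:transfer}

In this section $A$ is non-degenerate and \eqref{eq:range} holds, so Proposition \ref{prop:remove} is available with $k=8m$. All functions are real and supported on $[N]$, and we write $1$ for $1_{[N]}$. Inner products and the norms $\|\cdot\|_1,\|\cdot\|_2$ refer to the uniform probability measure on $[N]$. A function $f\ge0$ is \emph{admissible} if $f\le\nu$ or $f\le1$.

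For $\bff=(f_1,\ldots,f_s)$, $i\in[s]$ and $z\in[N]$, define
\[
T(\bff)=\frac1{N^{s-m}}\sum_{A\bx=0}\prod_jf_j(x_j),\qquad
D_i\bff(z)=\frac1{N^{s-m-1}}\sum_{\substack{A\bx=0\\x_i=z}}\prod_{j\ne i}f_j(x_j).
\]
Then $T(\bff)=\langle f_i,D_i\bff\rangle$. Since $x_i$ does not vanish on $\ker A$, the columns other than the $i$th have rank $m$. In particular, if all $f_j$ take values in $[0,1]$, then so does $D_i\bff$. In that case we call $D_i\bff$ a \emph{dual function}.

\subsection{Orthogonality}

We first remove the dependence on the number of variables.

\begin{lemma}\label{lem:system}
Fix a non-degenerate $m'\times s'$ matrix $A'$ of rank $m'$, where $1\le m'\le2m$. For all $i$ and all admissible $f_j$,
\[
\sum_{A'\bx=0}(\nu-1)(x_i)\prod_{j\ne i}f_j(x_j)=o(N^{s'-m'}).
\]
\end{lemma}

\begin{proof}
Express $m'$ basic variables in terms of the remaining free variables, by means of a rational matrix $B$. By non-degeneracy, the rows of $B$ are pairwise independent, and each has at least two non-zero entries. Choose a set $E$ of at most $3m'+1$ free variables such that:
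\begin{itemize}
\item the corresponding columns span the column space of $B$;
\item they include two non-zero entries from each row;
\item $E$ contains $x_i$, if $x_i$ is free.
\end{itemize}

Fix the values of the free variables outside $E$. The integer solutions then form either the empty set or a translate of a fixed lattice of rank $|E|\ge2$. On this lattice, the basic variables and the variables in $E$ are pairwise independent forms, and there are at most $4m'+1\le k+1$ of them. For each one other than $x_i$, choose a lattice vector on which it vanishes and $x_i$ does not. Proposition \ref{prop:remove} shows that the sum over these variables is $o(N^{|E|})$. Each free variable outside $E$ contributes a factor $\sum_nf_j(n)\ll N$.
\end{proof}

\begin{lemma}\label{lem:orth}
\begin{enumerate}[(a)]
\item If $\bff,\bff'$ have admissible entries, then $\langle\nu-1,D_i\bff\cdot D_i\bff'\rangle=o(1)$.
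\item If each entry of $\bff$ is $\nu$ or $1$, then $\|D_i\bff-D_i(1,\ldots,1)\|_2=o(1)$.
\item For fixed $\ell\ge0$, every product $F$ of $\ell$ dual functions satisfies $\langle\nu-1,F\rangle=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $i_1,\ldots,i_\ell\in[s]$, take solutions $\bx^{(1)},\ldots,\bx^{(\ell)}$ of our system, and identify the variables $x^{(a)}_{i_a}$ with a single variable $z$. The resulting system has rank $\ell m$, and its solution space has dimension $1+\ell(s-m-1)$. It is non-degenerate. For two variables in the same copy, this is inherited from $A$. For variables in different copies, note that there is a solution with $z=0$, supported on one copy, and non-zero in any prescribed variable of that copy other than $z$.

Part (a) is Lemma \ref{lem:system} for this system, with $\ell=2$ and $i_1=i_2=i$. For (b), expand the square into four counts of solutions to the same system. By Lemma \ref{lem:system}, we can replace the factors $\nu$ by $1$ one at a time, so the four normalised counts agree up to $o(1)$.

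The case $\ell=0$ of (c) is clear. For $\ell\ge1$ we use Proposition \ref{prop:remove} with $q=0$, and need only supply the vectors $v_1,\ldots,v_k$. For each $i$, there are $m+1$ rational solutions of $A\bx=0$ with $x_i=1$, such that every other coordinate vanishes on one of them. Indeed, choose $m$ basic variables other than $x_i$. Take one solution on which all free variables except $x_i$ vanish, and one more for each basic variable. Concatenating these solutions across the $\ell$ copies and clearing denominators gives $m+1\le k$ suitable vectors.
\end{proof}

\subsection{Dense models}

Let $\cF$ be the closed convex hull of the functions $\pm1$ and $\pm F$, where $F$ runs over the dual functions. We say that $g:[N]\to[0,1]$ \emph{models} $f$ if
\[
\sup_{F\in\cF}|\langle f-g,F\rangle|=o(1).
\]

\begin{lemma}\label{lem:model}
Let $f_1,\ldots,f_r\ge0$ have sum $\nu$. Then there are $g_1,\ldots,g_r\ge0$, with sum $1$, such that $g_a$ models $f_a$ for every $a$.
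\end{lemma}

\begin{proof}
Let $F_1,\ldots,F_r\in\cF$. Partition $[N]$ according to which $F_a$ is largest, and let $g_1,\ldots,g_r$ be the indicator functions of the parts. Then
\[
\sum_a\langle f_a-g_a,F_a\rangle\le\langle\nu-1,\max_aF_a\rangle.
\]
Approximate the maximum uniformly on $[-1,1]^r$ by polynomials. By Lemma \ref{lem:orth}(c) and the bound $\|\nu+1\|_1\ll1$, the right-hand side is $o(1)$, uniformly in the $F_a$.

By the minimax theorem, there is a single tuple $g_a\ge0$ with sum $1$ for which the left-hand side is at most $o(1)$ for all $F_1,\ldots,F_r\in\cF$. As $\cF$ is symmetric and contains $0$, the lemma follows.
\end{proof}

\subsection{Counting}

\begin{lemma}\label{lem:count}
Let $g_1,\ldots,g_s:[N]\to[0,1]$. Suppose for each $j$ that either $f_j=g_j$, or else $0\le f_j\le\nu$ and $g_j$ models $f_j$. Then $T(\bff)=T(\bg)+o(1)$.
\end{lemma}

\begin{proof}
We induct on the number of indices with $f_j\ne g_j$. If there are none, there is nothing to prove. Otherwise let $i$ be one of them, and put $u=D_i\bff-D_i\bg$. Then
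\[
T(\bff)-T(\bg)=\langle f_i,u\rangle+\langle f_i-g_i,D_i\bg\rangle=\langle f_i,u\rangle+o(1).
\]
Apply the inductive hypothesis with both $f_i$ and $g_i$ replaced by $1_{u>0}$, and again with both replaced by $1_{u<0}$. This gives $\|u\|_1=o(1)$.

Majorise each $f_j$ by $\nu$ or $1$. By Lemma \ref{lem:orth}(b), we obtain $|u|\le2+u'$ for some $u'$ with $\|u'\|_2=o(1)$. Hence
\[
\|u\|_2^2\le2\|u\|_1+\|u\|_2\|u'\|_2,
\]
and so $\|u\|_2=o(1)$. Finally, by Cauchy--Schwarz and Lemma \ref{lem:orth}(a),
\[
\langle f_i,u\rangle^2\le\langle\nu,1\rangle\langle\nu,u^2\rangle\ll\|u\|_2^2+o(1)=o(1).\qedhere
\]
\end{proof}

\section{Applying transference}\label{sec:apply}

\subsection{Proof of Theorem \ref{thm:transfer}}

Apply Lemma \ref{lem:model} to $f_a=\nu1_{C_a}$. Since $1\in\cF$, we have $\langle f_a,1\rangle=\langle g_a,1\rangle+o(1)$. Lemma \ref{lem:count} gives
\[
T(f_{a_1},\ldots,f_{a_s})=T(g_{a_1},\ldots,g_{a_s})+o(1).
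\]
Now place each $n\in[N]$ in $B_a$ with probability $g_a(n)$, independently for different $n$. Only $O(N^{s-m-1})$ solutions in $[N]^s$ have a repeated coordinate, and only $O(N^{2(s-m)-1})$ pairs of solutions share a value. Hence $T(1_{B_{a_1}},\ldots,1_{B_{a_s}})$ has mean $T(g_{a_1},\ldots,g_{a_s})+O(1/N)$ and variance $O(1/N)$. Similarly $|B_a|/N$ has mean $\langle g_a,1\rangle$ and variance $O(1/N)$. By Chebyshev's inequality, some partition has all of the required properties. \qed

\subsection{Discarding trivial solutions}

\begin{lemma}\label{lem:trivial}
Assume \eqref{eq:range}, and let $N$ be large. If $C\subseteq\PS_c(N)$ satisfies $T(\nu1_C,\ldots,\nu1_C)\gg1$, then $A\bx=0$ has $\gg N^{s/c-m}$ non-trivial solutions in $C$.
\end{lemma}

\begin{proof}
Adjoining an equation $x_i=x_j$ with $i\ne j$ raises the rank to $m+1$. Bound the weights of $m+1$ basic variables by $O(N^{1-\gamma})$, and sum over the other variables. This shows that the trivial solutions have total weight
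\[
\ll N^{s-m-1+(m+1)(1-\gamma)}=o(N^{s-m}).
\]
The non-trivial solutions in $C$ therefore have total weight $\gg N^{s-m}$, and each has weight $O(N^{s(1-\gamma)})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Rado}}

A system that is partition regular over $\PS_c$ is partition regular over $\N$, so the columns condition is necessary.

Conversely, suppose that it holds. By Rado's theorem the system is partition regular over $\N$. So it implies no relation $x_i=0$, and no relation $x_i=\lambda x_j$ with $\lambda\ne1$. As it has a non-trivial solution, $A$ is non-degenerate.

Given an $r$-colouring of $\PS_c(N)$, let $B_1,\ldots,B_r$ be as in Theorem \ref{thm:transfer}. Frankl, Graham and R\"odl \cite[Theorem 1]{FGR} proved that, under the columns condition and for large $N$, every $r$-colouring of $[N]$ has $\gg_{A,r}N^{s-m}$ monochromatic solutions. So some $B_a$ contains $\gg N^{s-m}$ solutions, and hence $T(\nu1_{C_a},\ldots,\nu1_{C_a})\gg1$. Lemma \ref{lem:trivial} completes the proof. \qed

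\subsection{Proof of Corollary \ref{cor:density}}

The columns condition holds, so $A$ is non-degenerate as above. Apply Theorem \ref{thm:transfer} with $C_1=C$ and $C_2=\PS_c(N)\setminus C$. Since $\nu(\lfloor n^c\rfloor)\gg n^{c-1}$ on $\PS_c(N)$, we have $\sum_{n\in C}\nu(n)\gg|C|^c$, and so $|B_1|\gg_{c,\alpha}N$. By \cite[Theorem 2]{FGR}, a subset of $[N]$ of positive density contains $\gg N^{s-m}$ solutions to our translation-invariant system. We conclude by Lemma \ref{lem:trivial}. \qed

\end{document}
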